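\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Lemma]{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}

\title{Alternating extensions generated by points on curves}
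\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve over a number field. With finitely many exceptions, we determine the degrees $n$ in which a point of $C$ can generate an extension with Galois group $A_n$. In every sufficiently large such degree, we show that the points of $C$ generate $\gg X^{\delta_n}$ of these extensions with discriminant of norm at most $X$, where $\delta_n \to 1/8$ as $n \to \infty$. We deduce that every nonzero abelian variety over a number field gains rank, by at least any prescribed amount, over $\gg X^{1/8-O(1/n)}$ extensions of degree $n$ with group $A_n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ and a smooth, projective, geometrically integral curve $C/k$ of genus $\gamma$. Each closed point $P$ of $C$ gives a finite extension $k(P)/k$, and the work of Mazur and Rubin \cite{MR} on Diophantine stability has drawn attention to the question of which extensions arise. Those with Galois group $S_n$ come from applying Hilbert's irreducibility theorem to a linear system of large degree $n$. The alternating group is less accessible. The divisors with square discriminant in such a linear system correspond to rational points on a double cover of $\P^{n-\gamma}$ branched in degree $2n+2\gamma-2$, and it is not evident that there are any.

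To make the question quantitative, let $G$ be a transitive subgroup of $S_n$. By a \emph{$G$-extension} we mean an extension $K/k$ of degree $n$ whose Galois closure has group $G$, as a permutation group. Writing $\mathfrak d_{K/k}$ for the relative discriminant and counting up to isomorphism over $k$, we set
\begin{align*}
N_n(X,G) &= \#\{G\text{-extensions } K/k : \Nm \mathfrak d_{K/k} \leq X\},\\
N_{n,C}(X,G) &= \#\{G\text{-extensions } K/k : \Nm \mathfrak d_{K/k} \leq X,\ K \simeq k(P) \text{ for some } P \in C\}.
\end{align*}

For an elliptic curve over $\Q$, Lemke Oliver and Thorne \cite{LOT} bound $N_{n,C}(X,S_n)$ from below by a power of $X$ whose exponent tends to $1/4$, and they show that the rank grows over the fields they count. Keyes \cite{Keyes} reaches the same limiting exponent for hyperelliptic curves. Less is known for $A_n$. Im and K\"onig \cite{IK} prove that large classes of elliptic curves gain rank over infinitely many $A_n$-extensions, assuming the parity conjecture. When no curve is imposed, Malle's conjecture \cite{Malle} predicts $N_n(X,A_n) = X^{1/2+o(1)}$. Here Pierce, Turnage-Butterbaugh, and Wood \cite{PTBW} obtain a lower bound over $\Q$ with exponent about $1/(4n)$. Landesman, Lemke Oliver, and Thorne \cite{LLOT} raise this to
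\begin{equation}\label{eq:LLOT}
N_n(X,A_n) \gg X^{1/8-O(1/n)}
\end{equation}
by counting Hilbert's polynomials \cite{Hilbert}, whose derivatives are nearly squares.

We show that a bound of the strength of \eqref{eq:LLOT} holds for the fields generated by points on an arbitrary curve, in every large degree in which such fields can exist. To identify these degrees, let $\Delta(P) \in k^\times/k^{\times 2}$ be the discriminant of $k(P)/k$, and extend $\Delta$ to a homomorphism on the group of divisors of $C$. Put
\[
I = \min\{\deg Z : \deg Z > 0\}, \qquad J = \min\{\deg Z : \deg Z>0,\ \Delta(Z) = 1\},
\]
where $Z$ runs over the divisors of $C$. Thus $I$ is the index of $C$. A point generating an $A_n$-extension has square discriminant, so $N_{n,C}(X,A_n) = 0$ unless $J \mid n$. For large $n$ this is the only obstruction.

\begin{theorem}\label{thm:main}
There is a constant $c$, depending only on $C/k$, such that for every sufficiently large $n$ divisible by $J$ we have
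\begin{equation}\label{eq:main}
N_{n,C}(X,A_n) \gg X^{\delta_n}, \qquad \delta_n = \frac{n-c}{8(n+\gamma-1)},
\end{equation}
as $X \to \infty$. The implied constant may depend on $k$, $C$, and $n$.
\end{theorem}

\begin{remark}
Some comments on the exponent are in order.
\begin{enumerate}[(i)]
\item The limit of $\delta_n$ is $1/8$ for every $C$ and $k$. We are not aware of an earlier lower bound for $N_{n,C}(X,A_n)$ with exponent bounded away from zero, for any curve of positive genus.
\item An admissible value of $c$ is given in \eqref{eq:c}. For every elliptic curve over every number field one may take $c=257$; see Example \ref{ex:exponent}.
\item We make no claim that $\delta_n$ is the true exponent, and the theorem says nothing about small $n$.
\end{enumerate}
\end{remark}

As in \cite{EV,LLOT,LOT}, we produce a large family of points and then limit how many of them generate the same field. Our points are fibers of functions $F$ on $C$ with $dF = g^2\,du$, where the function $u$ is fixed and $g$ varies. Over $\C$, Artebani and Pirola \cite{AP} use exact squares of this kind to construct functions with alternating monodromy on any compact Riemann surface. Two further difficulties appear over $k$. First, exactness is a system of quadratic equations in $g$, and we need a large supply of small integral solutions. We obtain them from an explicit isotropic subspace together with Warning's theorem. Second, the shape of $dF$ controls the discriminants of the fibers only up to a constant factor. We compute this constant at the poles of $F$ and then remove it, and it is at this step that $J$ enters.

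Taking $C$ inside a power of an abelian variety gives unconditional rank growth.

\begin{theorem}\label{thm:rank}
Let $A/k$ be a nonzero abelian variety and let $r \geq 1$. There is a constant $c'$ such that, for every sufficiently large $n$, the number of $A_n$-extensions $K/k$ with $\Nm \mathfrak d_{K/k} \leq X$ and
\[
\rk A(K) \geq \rk A(k) + r
\]
is $\gg X^{1/8 - c'/n}$ as $X \to \infty$.
\end{theorem}

There is no congruence condition on $n$ in Theorem \ref{thm:rank}, because $J=1$ for a curve with a rational point. More generally, the two invariants compare as follows.

\begin{proposition}\label{prop:J}
If $I$ is odd, then $J = I$. If $I$ is even, then $J = I$ or $J = 2I$, and both cases occur.
\end{proposition}

Section \ref{sec:construction} sets up the construction, and Section \ref{sec:quadrics} solves the quadratic equations. In Section \ref{sec:galois} we determine the Galois groups of the resulting functions. The fields are counted in Section \ref{sec:count}, which completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:rank} is deduced in Section \ref{sec:rank}. In Section \ref{sec:degrees} we prove Proposition \ref{prop:J} and raise two questions.

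Throughout, $d = [k:\Q]$. The \emph{size} of an element of $k$ is the largest absolute value of its conjugates, and the size of a vector is the largest size of its coordinates in a fixed basis. Implied constants may depend on $k$, $C$, $n$, and the auxiliary choices attached to them. They never depend on $X$, on the prime $p$ introduced below, or on the varying function $g$.

\section{The construction}\label{sec:construction}

A small example shows both the idea and one of the difficulties.

\begin{Example}\label{ex:first}
On the curve $y^2 = x^3+1$ over $\Q$, the function $F=y$ satisfies $dF = \frac32 x^2\,dx/y$. Every zero of $dF$ has even order, so the finite ramification indices of $F$ are odd. Accordingly the fiber $F=T$, cut out by $x^3+1-T^2$, has discriminant $-27(1-T^2)^2$, which is a constant times a square. The constant is not a square, however, so no fiber generates an $A_3$-extension of $\Q$.
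\end{Example}

For a general curve we work with the following auxiliary data.

\begin{Definition}[Frame]
A \textbf{frame} on $C$ is a triple $(O,u,\Sigma)$ such that:
\begin{enumerate}[(i)]
\item $O$ is a closed point of odd degree if $I$ is odd, while $O$ is empty and $\deg O = 0$ if $I$ is even;
\item $u \in k(C)$ is nonconstant, and has a zero of order exactly two at $O$ if $O$ is nonempty;
\item $\Sigma$ is a finite set of closed points which omits $O$, contains all other zeros and poles of $du$, and whose degrees have greatest common divisor $I$.
\end{enumerate}
\end{Definition}

Any divisor is linearly equivalent to one supported in a given nonempty open subset of $C$. The closed points of such a subset therefore have degrees with greatest common divisor $I$, and so frames exist. We also regard $\Sigma$ as a reduced divisor.

Given a frame, let $U = C \setminus \Sigma$ and $R = \cO(U)$. Let $\m \subseteq R$ be the ideal of $O$, so that $\m = R$ if $O$ is empty. Note that $u \in \m$ and that the divisor of $du$ on $U$ is $O$. Define
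\[
H = \Omega^1(U)/d\m, \qquad b = \dim_k H,
\]
and for $a \in R$ write $[a]$ for the class of $a\,du$ in $H$. The de Rham cohomology $\Omega^1(U)/dR$ has dimension $2\gamma+\deg\Sigma-1$, whence
\[
b = 2\gamma + \deg \Sigma - 1 + \max(\deg O - 1, 0).
\]

For a divisor $D = \sum_{P \in \Sigma} m_P P$, set
\[
e_P = 2m_P - 1 - v_P(du), \qquad D' = \sum_{P \in \Sigma} e_P P.
\]
Since $du$ has degree $2\gamma-2$, the degree of $D'$ is
\begin{equation}\label{eq:nD}
n(D) = 2\deg D - \deg \Sigma - (2\gamma-2) + \deg O .
\end{equation}
We say that a statement holds for \emph{large} $D$ if it holds once all the $m_P$ exceed a bound depending only on the frame. By (iii), the integers $n(D)$ lie in a single residue class modulo $2I$, and large $D$ realize every sufficiently large integer in this class. We call it the \emph{class of the frame}. It consists of multiples of $I$.

Suppose that $D$ is large, that $g \in R$ has polar divisor $D$, and that $[g^2]=0$. Then
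\begin{equation}\label{eq:dF}
dF_g = g^2\,du
\end{equation}
for some $F_g \in \m$. This function is unique if $O$ is nonempty. If $O$ is empty, we make it unique by requiring it to lie in a fixed $k$-linear complement of the constants in $R$. Comparing orders of vanishing in \eqref{eq:dF} gives the following.

\begin{Lemma}\label{lem:ramification}
The function $F_g$ has polar divisor $D'$, and hence degree $n(D)$. Its ramification index at a point $P \in U$ is $2v_P(g)+1$ if $P \neq O$, and is $2v_P(g)+2$ if $P = O$.
\end{Lemma}

\begin{Example}\label{ex:elliptic}
Let $C \colon y^2 = f(x)$ be an elliptic curve, with $f$ cubic. Take $O$ to be the origin and $u = 1/(x-a)$, where $a \in k$ and $f(a) \neq 0$. Let $\Sigma$ consist of the points of order two and the points above $x=a$. This is a frame with $\deg \Sigma = 5$ and $b=6$, and its class consists of the even integers. Adjoining a further closed point of degree three gives a frame with $\deg\Sigma = 8$ and $b=9$, whose class consists of the odd integers.
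\end{Example}

\section{Counting exact squares}\label{sec:quadrics}

The condition $[g^2]=0$ amounts to $b$ quadratic equations on the Riemann--Roch space $L(D)$, and $b$ does not grow with $D$. In this section we show that these equations cost only a bounded number of degrees of freedom. Fix a frame and put
\begin{equation}\label{eq:c1}
c_1 = \deg\Sigma + \gamma - 1 + b^2 + 3b.
\end{equation}

\begin{Proposition}\label{prop:many}
For large $D$, there is a basis of $L(D)$ with the following property. For each prime number $p$ there is a set $\cG(p) \subset L(D)$ of at least $p^{d(\deg D - c_1)}$ functions such that:
\begin{enumerate}[(i)]
\item each $g \in \cG(p)$ has polar divisor $D$ and satisfies $[g^2]=0$;
\item each $g \in \cG(p)$ has coordinates in $\cO_k$ of size $O(p)$;
\item no two elements of $\cG(p)$ are proportional.
\end{enumerate}
\end{Proposition}

The proof has two ingredients. The first is classical.

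\begin{Lemma}[Warning \cite{Warning}]\label{lem:warning}
Consider a system of polynomials over $\mathbb F_p$ in $N$ variables whose degrees sum to at most $e<N$. If it has a solution in $\mathbb F_p^N$, then it has at least $p^{N-e}$ solutions.
\end{Lemma}

For the second, let $W \subset R$ be the span of $1,u,\dots,u^{b-1}$. Since $u^i\,du = d\big(u^{i+1}/(i+1)\big)$ lies in $d\m$ for all $i \geq 0$, we have
\begin{equation}\label{eq:isotropic}
[ww'] = 0 \quad \text{for all } w,w' \in W.
\end{equation}

\begin{Lemma}\label{lem:pairing}
There exists $g_1 \in R$ such that $w \mapsto [g_1w]$ is an isomorphism $W \to H$.
\end{Lemma}

\begin{proof}
We first check that every class in $H$ equals $[a]$ for some $a \in \m^{2b}$. This is clear if $O$ is empty. Otherwise, a form $\omega \in \Omega^1(U)$ has a formal primitive at $O$ which vanishes at $O$. If $\varphi \in \m$ approximates this primitive closely enough, then $\omega - d\varphi$ vanishes to order at least $2b+1$ at $O$, and so it lies in $\m^{2b}\,du$.

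The derivation $\partial = d/du$ maps $\m^{j}$ into $\m^{j-2}$ for $j \geq 2$. Hence for $a \in \m^{2b}$ and $0 \leq j<b$ we have $\partial^j a \in \m$. When $j \geq 1$, the relation $d(u^i\partial^{j-1}a) \in d\m$ gives
\[
[u^i \partial^j a] = -i\,[u^{i-1}\partial^{j-1}a],
\]
where the right side is zero if $i=0$. Iterating, we obtain
\[
[u^i\partial^j a] = 0 \ \text{ for } i<j, \qquad [u^j \partial^j a] = (-1)^j j!\,[a].
\]
Now consider the linear map $R \to H^b$ sending $g$ to $([u^ig])_{0 \leq i<b}$. For each $j$, its image contains vectors whose entries vanish in the positions $i<j$ and whose entry in position $j$ is arbitrary. The map is therefore surjective, and we take $g_1$ to be a preimage of a basis of $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many}]
For large $D$, the space $L(D-\Sigma)$ contains $W$ and $g_1$, and some $g_2 \in L(D)$ has polar divisor $D$. Put $g_* = g_1+\lambda g_2$ with $\lambda \in k^\times$. Then $g_*$ has polar divisor $D$. After avoiding finitely many $\lambda$, the map $w \mapsto [g_*w]$ is still an isomorphism $W \to H$.

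The subspace
\[
V = \{h \in L(D-\Sigma) : [hw] = 0 \text{ for all } w \in W\}
\]
has codimension at most $b^2$ in $L(D-\Sigma)$, and it contains $W$ by \eqref{eq:isotropic}. Write $V = W \oplus V_0$. By Riemann--Roch,
\begin{equation}\label{eq:dimV0}
\dim_k V_0 - 2b \geq \deg D - c_1 .
\end{equation}
For $h \in V_0$ and $w \in W$ we have $[hw]=[w^2]=0$. Thus the function $g = pg_* + h + w$ satisfies $[g^2]=0$ if and only if
\begin{equation}\label{eq:linear}
-2[g_*w] = p[g_*^2] + 2[g_*h] + \frac{1}{p}[h^2].
\end{equation}
For each $h$ this linear equation has exactly one solution $w$.

Choose a $\Z$-lattice $\Lambda \subset V_0$ of full rank $d \dim_k V_0$. Then choose a $\Z$-lattice $\Lambda_H \subset H$ of full rank $db$ which contains $[g_*^2]$, $[g_*h]$, and $[hh']$ for all $h,h' \in \Lambda$. Neither choice depends on $p$. The condition
\[
[h^2] \in p\Lambda_H
\]
is a system of $db$ homogeneous quadratic equations on $\Lambda/p\Lambda$. It has the solution $0$, so by Lemma \ref{lem:warning} and \eqref{eq:dimV0} it has at least $p^{d(\deg D - c_1)}$ solutions. Represent each solution by some $h \in \Lambda$ of size $O(p)$, solve \eqref{eq:linear} for $w$, and let $\cG(p)$ be the set of resulting functions $g$. Distinct $h$ give distinct $g$, because $V_0 \cap W = 0$.

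The right side of \eqref{eq:linear} lies in $\Lambda_H$ and has size $O(p)$. So $w$, and with it $g$, has size $O(p)$ and lies in a lattice independent of $p$. This gives (ii) in a suitable basis. Finally, every $g \in \cG(p)$ is congruent to $pg_*$ modulo $L(D-\Sigma)$, which gives both the polar divisor in (i) and the assertion (iii).
\end{proof}

\section{Galois groups}\label{sec:galois}

We now regard $F_g$ as a cover $C \to \P^1$ of degree $n=n(D)$, with coordinate $T$ on the target. We treat its geometric monodromy first and its discriminant afterwards.

\subsection{Geometric monodromy}

Fix an embedding $k \subset \C$.

\begin{Proposition}\label{prop:monodromy}
Let $D$ be large, and let $p$ be sufficiently large in terms of $D$. For at least half of the $g \in \cG(p)$, the monodromy group of $F_g$ over $\C$ contains $A_n$.
\end{Proposition}

We find a $3$-cycle by comparing the number of parameters with the number of branch points, as is done in \cite{AP}. The same comparison will also give primitivity.

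\begin{proof}
Put $s = \deg D - c_1 - 4$. Let $\mathcal F$ be the constructible set of functions in $L(D') \otimes_k \C$ with polar divisor $D'$ and at most $s$ finite branch values. There are finitely many isomorphism classes of covers of $\P^1$ with given degree and branch locus, and the automorphism group of $C_\C$ has dimension at most three. Hence $\dim \mathcal F \leq s+3$.

Since $F_g$ determines $g$ up to sign, the $g$ with $F_g \in \mathcal F$ lie on a fixed subvariety of $L(D)\otimes_k\C$ of dimension at most $s+3$. A fixed affine variety of dimension $j$ has $O((\#S)^j)$ points with all coordinates in a finite set $S$. By Proposition \ref{prop:many}(ii), the number of such $g \in \cG(p)$ is therefore $O(p^{d(\deg D-c_1-1)})$, which is less than $\#\cG(p)/2$ for large $p$. It remains to treat $g$ with $F=F_g \notin \mathcal F$.

Such an $F$ has at least $s$ nonzero finite branch values. Each is the image of a zero of $g$, because $F$ vanishes on $O$. Call one of these values \emph{simple} if exactly one zero of $g$, counted with multiplicity, lies above it. By Lemma \ref{lem:ramification}, the local monodromy at a simple value is a $3$-cycle. As $g$ has $\deg D$ zeros, the number of simple values is at least
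\[
2s - \deg D = \deg D - 2c_1 - 8,
\]
which is positive for large $D$. The total ramification of $F$ above $\C$ is $2\deg D+\deg O$. So the ramification above the finite values that are not simple is at most
\begin{equation}\label{eq:excess}
4c_1 + 16 + \deg O.
\end{equation}

Suppose that the monodromy group is imprimitive. Then $F = \psi \circ \pi$ for maps $\pi \colon C_\C \to C'$ and $\psi \colon C' \to \P^1$, both of degree at least two. By Riemann--Hurwitz, $\psi$ has total ramification at least $2\deg\psi-2$, of which at most $\deg\psi-1$ lies above $\infty$. Hence $F$ has ramification at least $(\deg \psi-1)\deg \pi \geq n/2$ above the finite branch values of $\psi$. The local monodromy at such a value moves at least two blocks, and so at least four letters. None of these values is therefore simple, which contradicts \eqref{eq:excess} for large $D$.

The monodromy group is thus primitive and contains a $3$-cycle. By Jordan's theorem it contains $A_n$.
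\end{proof}

\subsection{The discriminant}

Next we compute the constant seen in Example \ref{ex:first}. For each $P \in \Sigma$, fix a uniformizer $z_P$. Let $\xi_P \in k(P)^\times$ be the leading coefficient of the expansion of $du/dz_P$ in $z_P$, and write $\Nm_P$ for the norm from $k(P)$ to $k$.

\begin{Lemma}\label{lem:kappa}
Modulo squares, the discriminant of the extension $k(C)/k(T)$ defined by $F_g$ is $\kappa T^{\deg O}$, where $\kappa \in k^\times/k^{\times2}$ depends only on the frame and on $D$. If $I$ is even, then
\begin{equation}\label{eq:kappa}
\kappa = \prod_{\substack{P \in \Sigma\\ v_P(du) \text{ even}}} \Delta(P) \prod_{\substack{P \in \Sigma\\ v_P(du) \text{ odd}}} \Nm_P(\xi_P),
\end{equation}
which depends only on the frame.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:ramification}, the discriminant has even valuation at every finite place of $k(T)$ other than $T=0$, where its valuation is congruent to $\deg O$ modulo $2$. So it equals $\kappa T^{\deg O}$ modulo squares for some $\kappa \in k^\times$. We can read off $\kappa$ in the completion $k((1/T))$, over which $k(C)$ splits into the fields $k(P)((z_P))$ for $P \in \Sigma$.

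Fix $P$, write $e=e_P$, and let $\beta$ be the leading coefficient of $g$ at $P$. By \eqref{eq:dF}, the leading coefficient of $F_g$ is $\alpha = -\beta^2\xi_P/e$. Hence $k(P)((z_P))$ is generated over $k(P)((1/T))$ by a root of $z^e - \alpha/T$. This polynomial has discriminant $\pm e^e(\alpha/T)^{e-1}$, with a sign depending only on $e$. By the formula for discriminants in a tower, the contribution of $P$ to $\kappa$ is
\[
\Delta(P)^{e}\,(\pm e^{e})^{\deg P}\, \Nm_P(-\xi_P/e)^{e-1}
\]
modulo squares. This does not involve $g$.

If $I$ is even, then so is $\deg P$, and elements of $k^\times$ have square norm from $k(P)$. The contribution is then $\Delta(P)^e\Nm_P(\xi_P)^{e-1}$. Since $e$ is odd exactly when $v_P(du)$ is even, we obtain \eqref{eq:kappa}.
\end{proof}

When $I$ is odd, the substitution $T=\kappa t^2$ makes the discriminant a square. When $I$ is even we must instead arrange that $\kappa=1$. The construction itself supplies points whose discriminant cancels $\kappa$, so we apply it twice.

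\begin{Definition}
A frame is \textbf{good} if $I$ is odd, or if $I$ is even and the class \eqref{eq:kappa} is trivial.
\end{Definition}

\begin{Proposition}\label{prop:good}
Let $n$ be a multiple of $I$ if $I$ is odd, and a multiple of $J$ if $I$ is even. Then $n$ lies in the class of a good frame.
\end{Proposition}

\begin{proof}
\emph{Case (i): $I$ is odd.} Every frame is good, and the multiples of $I$ form two classes modulo $2I$. Take any frame, and adjoin to $\Sigma$ a new closed point of odd degree other than $O$. This degree is congruent to $I$ modulo $2I$, so by \eqref{eq:nD} the new frame has the other class.

\emph{Case (ii): $I$ is even.} Choose a divisor $Z$ of degree $n$ with $\Delta(Z)=1$. Reducing its multiplicities modulo $2$ changes neither $\Delta(Z)$ nor $\deg Z$ modulo $2I$. We may therefore take $Z$ to be reduced and effective, possibly empty, with $\deg Z \equiv n \pmod{2I}$. Choose a nonconstant function $u$ which is a uniformizer at every point of $Z$, and complete it to a frame $(\emptyset,u,\Sigma_0)$ with $\Sigma_0$ disjoint from $Z$. Let $\kappa_0$ be the class \eqref{eq:kappa} for this frame.

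Proposition \ref{prop:many} provides a function $F_0$ of the form \eqref{eq:dF} for this frame, say of degree $n_0$. Choose $\tau \in k$ so that the fiber $Z_0 = F_0^{-1}(\tau)$ is reduced and disjoint from $Z$. The ring $\cO(C \setminus \Sigma_0)$ is free over $k[T]$ by way of $F_0$. By Lemma \ref{lem:kappa}, its discriminant is $\kappa_0$ times the square of a polynomial. Specializing at $T=\tau$ gives $\Delta(Z_0) = \kappa_0$.

Now let $\Sigma = \Sigma_0 \cup Z_0 \cup Z$. The form $du$ has neither zeros nor poles on $Z_0 \cup Z$. So for the frame $(\emptyset,u,\Sigma)$, the class \eqref{eq:kappa} is
\[
\kappa_0\,\Delta(Z_0)\,\Delta(Z) = 1,
\]
and this frame is good. By \eqref{eq:nD}, its class modulo $2I$ is $n_0 - \deg Z_0 - \deg Z \equiv -n \equiv n$.
\end{proof}

\section{Lower bounds for $N_{n,C}(X,A_n)$}\label{sec:count}

Fix a good frame, let $\nu$ be the degree of $u$, and set
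\begin{equation}\label{eq:c}
c = \deg\Sigma + \deg O + 2b^2 + 6b + 16\nu .
\end{equation}
We write $\mathcal H$ for the absolute multiplicative Weil height. The following statement includes a height bound for use in Section \ref{sec:rank}.

\begin{Proposition}\label{prop:count}
Let $n$ be a sufficiently large integer in the class of the frame, and define $\delta_n$ by \eqref{eq:main} and \eqref{eq:c}. As $X \to \infty$, there are $\gg X^{\delta_n}$ closed points $Q$ of $U$ whose residue fields are pairwise nonisomorphic $A_n$-extensions of $k$, and which satisfy
\[
\Nm\mathfrak d_{k(Q)/k} \leq X, \qquad \log \mathcal H(u(Q)) \ll \log X .
\]
\end{Proposition}

Theorem \ref{thm:main} follows from this. Indeed, by Proposition \ref{prop:good} the multiples of $J$ are covered by the classes of at most two good frames, and we take the larger of their constants \eqref{eq:c}.

For the rest of the section, fix a large $D$ with $n(D)=n>\nu$. Represent the class $\kappa$ of Lemma \ref{lem:kappa} by an element of $\cO_k$, taking $\kappa=1$ if $I$ is even. The function $F_g$ is the image of $g^2$ under a fixed linear map. We can therefore fix a basis of $L(D')$ in which the constant function $1$ has coordinates in $\cO_k$, and in which
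\begin{equation}\label{eq:sizeF}
F_g \text{ has coordinates in } \cO_k \text{ of size } O(p^2) \text{ for all } g \in \cG(p).
\end{equation}

\subsection{Specialization}

Since the cover varies with $g$, we need a uniform version of Hilbert's irreducibility theorem.

\begin{Lemma}[Paredes--Sasyk {\cite[Theorems 1.1 and 1.3]{PS}}]\label{lem:HIT}
Let $\Phi \in k[t,Y]$ be irreducible, with Galois group $G$ over $k(t)$, and let $B \geq 1$. For all but
\[
O\big((1+\log \mathcal H(\Phi))^6 B^{d/2}\big)
\]
of the $t_0 \in \cO_k$ of size at most $B$, the polynomial $\Phi(t_0,Y)$ is irreducible of degree $\deg_Y\Phi$ and has Galois group $G$. The implied constant depends only on $k$ and the degree of $\Phi$.
\end{Lemma}

\begin{Lemma}\label{lem:specialize}
Let $p$ be sufficiently large, and let $g \in \cG(p)$ satisfy the conclusion of Proposition \ref{prop:monodromy}. There is $t_g \in \cO_k$ of size at most $p$ such that the fiber $F_g = \kappa t_g^2$ is a single closed point $Q_g$ and $k(Q_g)/k$ is an $A_n$-extension. Moreover,
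\begin{equation}\label{eq:height}
\mathcal H(u(Q_g))^n \ll p^{4\nu}.
\end{equation}
\end{Lemma}

\begin{proof}
Write $F=F_g$. The Galois closure of $k(C)/k(F)$ has group $A_n$ or $S_n$, so the extension has no proper intermediate field. Since $\nu<n$, we have $u \notin k(F)$, and so $k(C) = k(F,u)$. Let $\Psi(T,Y)$ be the irreducible polynomial with $\Psi(F,u)=0$. It has degree $\nu$ in $T$ and degree $n$ in $Y$.

The coefficients of the characteristic polynomial of $F$ over $k(u)$ are fixed forms of degree at most $\nu$ in the coordinates of $F$, with coefficients in $k(u)$. After clearing a fixed denominator, \eqref{eq:sizeF} shows that $\Psi$ divides a polynomial of bounded degree and height $O(p^{2\nu})$. Gelfond's lemma \cite[\S1.6]{BG} then gives $\mathcal H(\Psi) \ll p^{2\nu}$.

Put $\Phi(t,Y) = \Psi(\kappa t^2,Y)$. Its Galois group over $k(t)$ has index at most two in $A_n$ or $S_n$, and so contains $A_n$. By Lemma \ref{lem:kappa}, its discriminant is $\kappa^{1+\deg O}$ times a square. This is a square, since either $\deg O$ is odd or $\kappa=1$. The group is therefore $A_n$. The coefficients of $\Psi$ in $k[T]$ have no common factor, so the same holds for $\Phi$, and $\Phi$ is irreducible in $k[t,Y]$.

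There are $\gg p^d$ elements of $\cO_k$ of size at most $p$. By Lemma \ref{lem:HIT}, one of them, $t_g$, makes $\Phi(t_g,Y)$ irreducible of degree $n$ with group $A_n$. If $Q$ is a point of the fiber $F=\kappa t_g^2$, then $u(Q)$ is a root of this polynomial. The fiber has degree $n$, so it equals $Q$, and $k(Q) = k(u(Q))$. Finally, $\Phi(t_g,Y)$ has height $O(p^{4\nu})$, which gives \eqref{eq:height}.
\end{proof}

\subsection{Discriminant bounds}

\begin{Lemma}\label{lem:disc}
We have $\Nm\mathfrak d_{k(Q_g)/k} \ll p^{4d(n+\gamma-1)}$.
\end{Lemma}

\begin{proof}
Choose a finite set $S$ of primes of $k$, independent of $p$ and $g$, with the following properties. The ring $\cO_{k,S}$ is principal. The curve $C$ and the line bundle $\cO(D')$ extend to a smooth projective curve with geometrically integral fibers over $\cO_{k,S}$ and a line bundle on it. Our basis of $L(D')$ extends to sections which are linearly independent on every fiber.

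The universal zero divisor of a section is then finite and flat of degree $n$ over the projective space of sections. Its discriminant is a form $\mathcal D$ in the coordinates, with coefficients in $\cO_{k,S}$. After scaling by a unit we may assume that these lie in $\cO_k$. Over a base point free pencil the universal divisor is $C$ itself, so Riemann--Hurwitz shows that $\deg \mathcal D = 2n+2\gamma-2$.

Let $\sigma = F_g - \kappa t_g^2$. Its zero divisor $Q_g$ is reduced, so $\mathcal D(\sigma) \neq 0$. At a prime $\mathfrak p \notin S$, divide $\sigma$ by the largest power of a uniformizer dividing its coordinates. The zero scheme of the resulting section is the spectrum of an order in $k(Q_g)$ over the local ring at $\mathfrak p$. Hence
\[
v_{\mathfrak p}(\mathfrak d_{k(Q_g)/k}) \leq v_{\mathfrak p}(\mathcal D(\sigma)).
\]
At primes in $S$, the valuation of the discriminant of an extension of degree $n$ is bounded. By \eqref{eq:sizeF}, $\sigma$ has integral coordinates of size $O(p^2)$. Thus $\mathcal D(\sigma) \in \cO_k$ has norm $O(p^{2d(2n+2\gamma-2)})$, and the lemma follows.
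\end{proof}

\subsection{Multiplicities}

Two functions $g$ might give the same point, and two points might give the same field. The first cannot happen.

\begin{Lemma}\label{lem:injective}
If $Q_g = Q_{g'}$, then $g=g'$.
\end{Lemma}

\begin{proof}
The functions $F_g - \kappa t_g^2$ and $F_{g'} - \kappa t_{g'}^2$ have the same divisor, so they are proportional. By \eqref{eq:dF}, $(g/g')^2$ is constant, and hence so is $g/g'$. Now apply Proposition \ref{prop:many}(iii).
\end{proof}

For the second we use a count of elements of bounded height that is uniform in the field. Sharper estimates are given by Loher and Masser \cite{LM}, but the following suffices.

\begin{Lemma}\label{lem:uniform}
For $B \geq 1$, a number field $K$ of degree $N$ over $\Q$ has at most $(8B^2)^N$ elements of height at most $B$.
\end{Lemma}

\begin{proof}
Choose a prime $q$ with $2B^2<q\leq 4B^2$. If distinct $\theta,\theta' \in K$ have the same image in $\P^1(\cO_K/q\cO_K)$, then the product formula gives $q \leq 2\mathcal H(\theta)\mathcal H(\theta')$. So the elements of height at most $B$ inject into $\P^1(\cO_K/q\cO_K)$, which has at most $(2q)^N$ elements.
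\end{proof}

\subsection{Completing the count}

\begin{proof}[Proof of Proposition \ref{prop:count}]
For large $p$, Propositions \ref{prop:many} and \ref{prop:monodromy} and Lemmas \ref{lem:specialize} and \ref{lem:injective} give $\gg p^{d(\deg D-c_1)}$ distinct points $Q_g$, each generating an $A_n$-extension.

Fix such an extension $K$, so that $[K:\Q]=nd$. If $k(Q_g) \simeq K$, then $u(Q_g)$ gives an element of $K$ satisfying \eqref{eq:height}. By Lemma \ref{lem:uniform} there are $O(p^{8\nu d})$ such elements, and each arises from at most $\nu$ closed points of $C$. The number of distinct fields is therefore
\[
\gg p^{d(\deg D - c_1 - 8\nu)} = p^{d(n-c)/2},
\]
where the equality follows from \eqref{eq:nD}, \eqref{eq:c1}, and \eqref{eq:c}.

Given a large $X$, Bertrand's postulate and Lemma \ref{lem:disc} let us choose $p \asymp X^{1/(4d(n+\gamma-1))}$ so that all these fields have discriminant of norm at most $X$. The count becomes $\gg X^{\delta_n}$, and the height bound follows from \eqref{eq:height}.
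\end{proof}

\begin{Example}\label{ex:exponent}
The two frames of Example \ref{ex:elliptic} have $\nu=2$ and $\deg O=1$, so \eqref{eq:c} gives $c=146$ and $c=257$, respectively. For any elliptic curve $C/k$ and all sufficiently large $n$, we thus have
\[
N_{n,C}(X,A_n) \gg X^{(n-257)/(8n)},
\]
and $257$ may be replaced by $146$ when $n$ is even.
\end{Example}

\section{Rank growth of abelian varieties}\label{sec:rank}

To prove Theorem \ref{thm:rank}, we need a curve with $r$ independent maps to $A$.

\begin{Lemma}\label{lem:curve}
There are a smooth, projective, geometrically integral curve $C/k$ with a rational point and morphisms $\phi_1,\dots,\phi_r \colon C \to A$ such that $\sum a_i\phi_i$ is nonconstant for every nonzero $(a_1,\dots,a_r) \in \Z^r$.
\end{Lemma}

\begin{proof}
If $A^r$ has dimension one, take $C=A$. Otherwise, use Bertini's theorem to cut $A^r$ by general hypersurfaces of large degree through the origin until a smooth, geometrically connected curve $C$ remains. Let the $\phi_i$ be the projections. Being an intersection of ample divisors, $C$ meets every nonzero effective divisor on $A^r$. A nonzero vector $(a_i)$ defines a surjective homomorphism $A^r \to A$, so $C$ meets the preimage of any nonzero effective divisor on $A$. Taking a divisor that avoids the origin shows that $C$ is not contracted.
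\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $C$ be as in Lemma \ref{lem:curve}. It has index one, so Propositions \ref{prop:good} and \ref{prop:count} apply to every sufficiently large $n$, and $\delta_n \geq 1/8-c'/n$ for a constant $c'$. It suffices to show that at most $(\log X)^{O(1)}$ of the points $Q$ in Proposition \ref{prop:count} have $\rk A(k(Q)) < \rk A(k)+r$.

Fix a symmetric very ample line bundle $\mathcal L$ on $A$, with canonical height $\hat h$. Let $P_1,\dots,P_s$ be a basis of $A(k)$ modulo torsion, and put $M=r+s$. For an exceptional $Q$, the $M$ points
\[
\phi_1(Q),\dots,\phi_r(Q),P_1,\dots,P_s
\]
generate a subgroup $\Gamma \subseteq A(k(Q))$ of rank less than $M$. Since $u^*\cO(1)$ is ample, the bound on $\mathcal H(u(Q))$ shows that these points have canonical height $O(\log X)$.

By Northcott's theorem, only finitely many points of $A$ have degree at most $n$ over $k$ and canonical height at most one. So the torsion subgroup of $\Gamma$ has bounded order, and its nontorsion elements have height bounded away from zero, uniformly in $Q$. The combinations of the $M$ points with coefficients in $\{0,\dots,B\}$ have height $O(B^2\log X)$. By a packing argument, they take only $O\big((B\sqrt{\log X})^{M-1}\big)$ values. Two of them must coincide for some $B \ll (\log X)^{(M-1)/2}$, and we obtain a nontrivial relation
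\begin{equation}\label{eq:relation}
\sum_{i} a_i\phi_i(Q) = \sum_j a_j'P_j, \qquad |a_i|,|a_j'| \leq B .
\end{equation}

The $P_j$ are independent, so some $a_i$ is nonzero and $\psi = \sum a_i\phi_i$ is nonconstant. A fiber of $\psi$ has at most $\deg\psi^*\mathcal L$ points. By the theorem of the cube this degree is a quadratic form in the $a_i$, so it is $O(B^2)$. There are $O(B^M)$ relations \eqref{eq:relation}, and hence $O(B^{M+2})$ exceptional points in all.
\end{proof}

\section{Degrees of alternating points}\label{sec:degrees}

We finish by comparing $J$ with the index.

\begin{proof}[Proof of Proposition \ref{prop:J}]
The degrees of the divisors with $\Delta=1$ form the group $J\Z$. Since $\Delta(2Z)=1$ for every divisor $Z$, we have $I \mid J \mid 2I$. If $I$ is odd, Propositions \ref{prop:good} and \ref{prop:count} give a point with group $A_n$ whose degree is an odd multiple of $I$. Hence $J=I$.

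For even $I$, consider two conics over $\Q$, both of index two. The conic $x^2+y^2=-1$ has no real points, so the discriminant of a closed point $P$ has sign $(-1)^{(\deg P)/2}$. A divisor with $\Delta=1$ therefore has degree divisible by four, and $J=4$. The conic $x^2+y^2=3$ contains the quadratic points
\[
(1,\sqrt2), \qquad (0,\sqrt3), \qquad (\sqrt6/2,\sqrt6/2).
\]
Their sum has degree six and square discriminant, so $J=2$.
\end{proof}

For the first conic, the failure of $J=I$ is explained by a single completion of the ground field.

\begin{question}
If $J=2I$, must there be a place $v$ of $k$ such that $C$ has no divisor of degree $I$ and square discriminant over $k_v$?
\end{question}

The real places also mark a limit of our construction. Under a real embedding of $k$, the set $C(\R)\setminus(\Sigma\cup O)$ is a union of at most $\deg\Sigma+\deg O$ intervals, and \eqref{eq:dF} shows that $F_g$ is monotone on each. The fields we count therefore have a bounded number of real places, however large $n$ may be.

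\begin{question}
Let $C/\Q$ have a rational point. Is there a constant $\delta>0$ such that, for all large $n$, the points of $C$ generate $\gg X^{\delta}$ totally real $A_n$-extensions of discriminant at most $X$?
\end{question}

\end{document}
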